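\documentclass[fleqn]{article}
\usepackage{amsmath}

\title{NNLO corrections to the polarized Drell-Yan cross section at non-zero transverse momentum}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We derive the complete next-to-next-to-leading order (NNLO) cross section for lepton pairs of given mass, transverse momentum and rapidity in longitudinally polarized proton-proton collisions. The pair is produced by a virtual photon, and every partonic channel of order $\alpha_s^3$ is included. The cross section is the sum of a coplanar term, given in closed form through published two-loop functions, and a weighted NLO integral for the pair plus two partons. The two-loop evanescent counter terms due to the $\gamma_5$-matrix enter only through process independent matching coefficients. The two terms are separated by a small angle $\delta$. We show that the power correction linear in $\delta$ has no logarithm in NLO and at most one in NNLO. Our choice of weight cancels it, which leaves an error of order $\delta^2$ times logarithms. The integrals are not evaluated numerically here.
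\end{abstract}

\section{Introduction}

For unpolarized beams the transverse momentum distribution of massive lepton pairs has been known in NNLO for a decade \cite{unpol}. The polarized distribution is one order behind. Its non-singlet NLO part was computed in \cite{CCF} and the complete NLO correction in \cite{RSN,vN}. The existing NNLO results for polarized boson production \cite{incl} are of order $\alpha_s^2$, because they are integrated over the transverse momentum $p_T$ of the boson. The quark-gluon channel, which measures the spin density of the gluon, dominates when $p_T$ exceeds about half the mass of the pair \cite{BGK,vN}. In that region the NNLO term is of order $\alpha_s^3$. Polarized parton densities are now fitted in NNLO \cite{fits}, but to our knowledge this term has not been given. We derive it in this paper.

The reaction is
\begin{equation}
p+p\to\gamma^*+X\to l^++l^-+X\,,
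\end{equation}
at C.M. energy $\sqrt S$, with $n_f$ massless flavours. The pair has momentum $q$, mass $Q\ll M_Z$, rapidity $y$ and $p_T>0$. We use the abbreviation
\begin{equation}
\Delta\sigma\equiv\frac12\,\frac{d^3(\sigma_{++}-\sigma_{+-})}{dQ^2\,dp_T^2\,dy}
=\sum_{a,b}\Delta f_a\otimes\Delta f_b\otimes\frac{d^3\Delta\sigma_{ab}}{dQ^2\,dp_T^2\,dy}\,,
\end{equation}
where the signs are the proton helicities and $\Delta f_a$ are the $\overline{\rm MS}$ helicity densities. In NNLO one needs the Born reactions
\begin{equation}
q+\bar q\to\gamma^*+g\,,\qquad q(\bar q)+g\to\gamma^*+q(\bar q)
\label{born}
\end{equation}
up to two loops, and the square of the one-loop amplitude for
\begin{equation}
g+g\to\gamma^*+g\,.
\label{ggg}
\end{equation}
In addition one needs all crossings of
\begin{align}
&q+\bar q\to\gamma^*+g+g\,, && q+\bar q\to\gamma^*+q'+\bar q'\,,\label{two}\\
&q+\bar q\to\gamma^*+g+g+g\,, && q+\bar q\to\gamma^*+q'+\bar q'+g\,,\label{three}
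\end{align}
with $q'=q$ or $q'\ne q$. The reactions (\ref{two}) enter up to one loop and the reactions (\ref{three}) at tree level.

Our way of combining these contributions builds on the following work. The factorization of the azimuthal correlation between a boson and its recoil was derived for unpolarized beams in \cite{Chien,TEEC} and proposed as a slicing method in \cite{Fu}. The closest paper is that of Fang, Gao, Shao and Zhou \cite{FGSZ}. They introduced the momentum sum rule in Eq. (\ref{sum}) below for this purpose and used it to reproduce the unpolarized NNLO spectrum of the $Z$. They also found a power correction linear in the cut, whose logarithmic structure they left open. A related slicing has been applied to polarized semi-inclusive lepton-hadron scattering \cite{SIDIS}.

The new parts of this paper are the treatment of two polarized hadrons (Section 2), the structure of the linear power correction (Section 3) and the resulting NNLO cross section (Section 4).

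\section{Factorization in $n$ dimensions with the $\gamma_5$-matrix}

The beams and $q$ define a plane. For a final state parton $j$, let $k_j^{\rm in}$ be the component of its transverse momentum opposite to that of the pair, and let $k_j^{\rm out}$ be the component normal to the plane. Momentum conservation gives
\begin{equation}
\sum_j k_j^{\rm in}=p_T\,.
\label{sum}
\end{equation}
Let $K(u)$ be smooth, even and rapidly decreasing, with $K(0)=1$. We assign to each event the weight
\begin{equation}
W=\sum_j\frac{k_j^{\rm in}}{p_T}\,\theta(k_j^{\rm in})\,
K\!\left(\frac{k_j^{\rm out}}{\delta\,k_j^{\rm in}}\right).
\label{W}
\end{equation}
It is infrared safe, since it is additive and each term is a transverse momentum times a smooth function of the azimuth. Denoting by $\Delta\sigma[w]$ the cross section weighted with $w$, we have exactly
\begin{equation}
\Delta\sigma=\Delta\sigma[W]+\Delta\sigma[1-W]\,.
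\label{split}
\end{equation}

The second term requires only an NLO calculation. From Eq. (\ref{sum}) and $|1-K(u)|\le c|u|$ one obtains
\begin{equation}
|1-W|\le\frac1{p_T}\sum_j\left(\frac c\delta\,|k_j^{\rm out}|+\max(0,-k_j^{\rm in})\right).
\end{equation}
Hence the reactions (\ref{born}) and (\ref{ggg}) drop out. Let $r$ be the scale at which the exclusive $k_T$ algorithm resolves a second jet. At fixed $\delta$ the bound vanishes like $r$, while the NLO distribution in $r$ grows at most like $\ln^3r/r$. The integral over $r$ therefore converges.

It follows that $\Delta\sigma[1-W]$ is the NLO cross section of the reactions (\ref{two}) and (\ref{three}) with the measurement function $1-W$. The subtraction method \cite{FKS}, in its form for polarized beams \cite{FFSV}, expresses such a cross section as finite four-dimensional integrals over helicity amplitudes. These amplitudes are given in \cite{BDK,trees}.

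We turn to $\Delta\sigma[W]$ for small $\Lambda=\delta\,p_T$. Hard wide-angle radiation contributes only at order $\delta$, since its distribution is regular in the azimuth of parton $j$. At leading power the event is thus a Born configuration $1+2\to\gamma^*+3$ accompanied by soft and collinear partons. If $\eta$ is the rapidity of parton 3 and $m_T^2=Q^2+p_T^2$, then
\begin{equation}
x_{1,2}=\frac{m_Te^{\pm y}+p_Te^{\pm\eta}}{\sqrt S}\,,\qquad
s=x_1x_2S\,,\quad t=(p_1-q)^2\,,\quad u=(p_2-q)^2\,.
\end{equation}
Only the partons collinear to parton 3 have a weight of order one. Such a parton has momentum fraction $z_j$ and normal momentum $\kappa_j$ relative to its parent. The parent recoils against the radiation along the two beams and against the soft radiation, whose total normal momenta we call $\rho_1$, $\rho_2$ and $\rho_s$. Therefore
\begin{equation}
W\simeq\sum_jz_j\,K(q_j/\Lambda)\,,\qquad q_j=\frac{\kappa_j}{z_j}-\rho_1-\rho_2-\rho_s\,.
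\end{equation}
The dependence on the four sectors becomes a product when we write
\begin{equation}
K(q_j/\Lambda)=\int_0^\infty db\,\tilde K(b)\cos(b\,q_j)\,.
\label{FT}
\end{equation}

The soft and collinear limits needed in NNLO hold for the amplitudes themselves, and so for each helicity \cite{limits}. Two one-loop terms could spoil the product.
The first is the non-factorizing part of the initial state splitting amplitude. It is an anti-Hermitian colour operator times the tree splitting amplitude \cite{CdFR}. Since it does not act on spin, it cancels in the interference with the tree for every helicity.
The second is the three-parton term from the soft current. It is proportional to $f^{abc}T_1^aT_2^bT_3^c$, which vanishes because $T_1+T_2+T_3=0$.

For each $b$ we thus obtain a hard factor, two beam factors, a jet factor and a soft factor, with open spin indices. The beam factors are the matrix elements which define the transverse momentum dependent (TMD) parton densities. The jet factor is the $z$-weighted integral of the TMD fragmentation function, summed over flavours.

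The soft factor ${\cal S}$ does not depend on spin. Up to two loops it is \cite{TEEC}
\begin{equation}
\ln{\cal S}=-\sum_{i<j}T_i\cdot T_j\;\omega\!\left(\nu^2\,\frac{n_i\cdot n_j}2\right),\qquad n_i=p_i/E_i\,.
\end{equation}
Here $\nu$ is the rapidity scale, ${\cal S}_i(\nu)=\exp[C_i\,\omega(\nu^2)]$ is the ordinary TMD soft function with $C_i=T_i^2$, and $\omega$ is linear in $\ln\nu^2$. For three directions one can solve $n_i\cdot n_j/2=r_ir_j$ for $r_1,r_2,r_3$. Colour conservation then gives ${\cal S}=\prod_i\sqrt{{\cal S}_i(\nu r_i)}$. Each square root turns one collinear factor into a standard TMD function with Collins-Soper scale $\zeta_i=4E_i^2r_i^2$, that is
\begin{equation}
\zeta_1=\frac{su}t\,,\qquad\zeta_2=\frac{st}u\,,\qquad\zeta_3=\frac{tu}s=p_T^2\,.
\label{zeta}
\end{equation}

Next we contract the spin indices. For an incoming quark, conservation of chirality leaves only the helicity density. For an incoming gluon, parity allows two structures proportional to the proton helicity. One is the circular polarization. The other is a linear polarization at $45^\circ$ to the plane.

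The second structure multiplies the imaginary part of the interference of the two gluon helicities in the hard process. For coplanar momenta the tree amplitudes can be chosen real, so this imaginary part is of relative order $\alpha_s$. The structure itself vanishes at order $\alpha_s$, because the tree splitting amplitudes are real apart from their azimuthal phase. The product lies beyond NNLO.

The jet factor of a quark is spin independent. That of a gluon is diagonal in the linear polarizations $\lambda={\rm in},{\rm out}$, by reflection symmetry.

It remains to take the limit $n=4-2\varepsilon\to4$. We define the incoming helicity states with the HVBM prescription \cite{HVBM}. After a collinear splitting, the parton which enters the hard process can have evanescent spin components, and these might combine with poles to give finite terms. This does not happen, for the following reason.

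The infrared poles of the hard amplitude form one overall factor, which is the same for all $n$-dimensional spin states. The ultraviolet and rapidity poles of the other factors are also spin independent. They cancel those of the hard factor, as in the unpolarized case. Only the initial state collinear poles are left, and these are the poles of the twist-two operator matrix elements.

The helicity projector of an incoming quark or gluon is an antisymmetric tensor of rank two in the $n-2$ transverse dimensions. The twist-two operators are integrated over transverse momentum. By rotational invariance only the operators in the same representation can occur, and these define the HVBM helicity densities. After mass factorization with these densities, every factor is finite for every value of its spin indices. The limit can then be taken in each factor separately, and the evanescent components drop out.

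The only trace of the $\gamma_5$-matrix is the finite transformation from the HVBM to the $\overline{\rm MS}$ densities, known to two loops \cite{MSN}. It acts on the matching coefficients of the TMD densities and does not depend on the hard process. This extends to NNLO the universality of the evanescent counter terms which was checked in NLO in \cite{RSN,vN}. The leading power of $\Delta\sigma[W]$ is therefore the coplanar term
\begin{align}
\Delta\sigma_C=\sum_{{\rm channels},\,\lambda}\int d\eta\;x_1x_2\,\Delta H^\lambda
\int_0^\infty db\,\tilde K(b)\,
\Delta F_1(x_1,b,\zeta_1)\,\Delta F_2(x_2,b,\zeta_2)\,J_3^\lambda(b,\zeta_3)\,.
\label{fact}
\end{align}
Here $\Delta H^\lambda$ is the hard factor, $\Delta F_i$ are the TMD helicity densities and $J_3^\lambda$ is the jet factor. The sum runs over the reactions (\ref{born}) and (\ref{ggg}), with both assignments of the partons to the protons.

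\section{Removal of the linear power corrections}

We now determine the terms of order $\delta$ in $\Delta\sigma[W]-\Delta\sigma_C$. We use the expansion by regions \cite{BS} in $n$ dimensions, with an analytic regulator for the rapidity divergences, and we take the parton densities to be smooth. The argument below extends the azimuthal symmetry which removes linear terms in colour singlet production \cite{EMST}. It does not involve the spin.

In the hard region nothing is restricted except the azimuth of the weighted parton. This region contains the coplanar events with two or more hard partons. Its integrand is Taylor expanded in $k_j^{\rm out}/k_j^{\rm in}$. Since $K$ is even, it yields a constant times $\delta\int du\,K(u)$, followed by terms of order $\delta^3$. Soft or collinear radiation added to such an event is not measured and gives scaleless integrals.

In all other regions the event is close to a Born configuration. Consider first those with at most one soft parton. Each collinear sector is described by momentum fractions and by small transverse vectors relative to its own axis.

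A real soft parton $k$ is attached to one sector $i$ in the amplitude and to one sector $j$ in its conjugate. After the expansion, its only denominators are powers of $p_i\cdot k$ and $p_j\cdot k$. Recoil effects and emission from hard lines add polynomials in $k$. In the rest frame of $p_i+p_j$ we put $k^\pm=|k_\perp|e^{\pm Y}$. (If $i=j$, any second direction can be used.) The normal component $k^{\rm out}$ is one of the components of $k_\perp$, so the leading measurement does not depend on $Y$.

Every term is then proportional to $e^{mY}$, and its integral over $Y$ is scaleless unless $m=0$. This also eliminates the loops of virtuality $p_i\cdot k$, for which $m$ is not an integer. The terms with $m=0$ contain $k^\pm$ only through $k^+k^-=k_\perp^2$.

Consequently the term of relative order $\delta^N$ is a rational function of the small transverse vectors, with a degree which exceeds the leading one by $N$. Loops and the regulator multiply it by powers of $k_\perp^2$. Now reverse all these vectors. The integration measure is invariant, $q_j$ changes sign, $K$ is unchanged, and the term is multiplied by $(-1)^N$. Hence these regions contain no odd powers of $\delta$. This holds for every $\varepsilon$ and in the presence of hard loops.

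A weighted parton which is both soft and collinear to parton 3 needs a separate remark. If $z_j\sim\delta$, its weight is already of order $\delta$. Its leading matrix element factorizes and is homogeneous in $z_j$, so the integral is scaleless. This region starts at order $\delta^2$.

In NLO there are no further regions, and the linear term is purely hard. In NNLO there remains the region with two soft partons, either both real or one real and one virtual. It can involve all three directions, so the symmetry argument does not apply. Its linear term scales as $\delta^{1-4\varepsilon}$. It has no rapidity pole, since no other region could cancel one. The counter terms multiply the NLO result and scale like the hard region. The complete linear term in NNLO therefore has the form
\begin{equation}
\delta\int_{-\infty}^\infty du\,K(u)\left[A(\varepsilon)+B(\varepsilon)\,|\delta u|^{-4\varepsilon}\right].
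\end{equation}
This must be finite for all $\delta$ as $\varepsilon\to0$. A pole $\varepsilon^{-p}$ in $B$ with $p\ge2$ would leave a term $\varepsilon^{1-p}\ln\delta$, which $A$ cannot cancel. So $B$ has at most a simple pole, and
\begin{equation}
\Delta\sigma[W]-\Delta\sigma_C=\delta\int_{-\infty}^\infty du\,K(u)\,\bigl[c_0+c_1\ln|\delta u|\bigr]+O(\delta^2\ln^k\delta)\,.
\label{linear}
\end{equation}
Here $k$ is a fixed integer, the coefficients do not depend on $K$, $c_0$ starts at order $\alpha_s^2$ and $c_1$ starts at order $\alpha_s^3$. For a sharp cut this is the form which was adopted as a fit ansatz in \cite{FGSZ}.

Equation (\ref{linear}) shows that two conditions on $K$ remove the whole linear term. We impose them by the familiar device behind Richardson extrapolation and choose
\begin{equation}
K(u)=\left(1+u\frac d{du}\right)^2e^{-u^2}=(1-8u^2+4u^4)\,e^{-u^2}\,.
\label{K}
\end{equation}
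Its Mellin transform is $\int_0^\infty du\,u^{v-1}K(u)=\frac12(1-v)^2\,\Gamma(v/2)$. The double zero at $v=1$ implies $\int du\,K=\int du\,K\ln|u|=0$, as required.

\section{Results}

Put $a_s=\alpha_s(\mu^2)/4\pi$, $\mu_b=2e^{-\gamma_E}/b$ and $L=\ln(\mu^2/\mu_b^2)$. Each of the three TMD functions $F_i$ in Eq. (\ref{fact}) obeys the spin independent equations \cite{ESV,Zhu}
\begin{align}
\frac{d\ln F_i}{d\ln\mu^2}&=\frac{C_i}2\,(4a_s+\Gamma_1a_s^2)\ln\frac{\mu^2}{\zeta_i}-a_s\gamma_0^i-a_s^2\gamma_1^i\,,\label{RG}\\
\frac{d\ln F_i}{d\ln\zeta_i}&=-C_i\left[2a_sL+a_s^2\left(\beta_0L^2+\tfrac12\Gamma_1L+d_2\right)\right].
\end{align}
In the reactions (\ref{born}) the sums over the three partons are $C=2C_F+C_A$ and $\gamma_l=2\gamma_l^q+\gamma_l^g$. The constants read
\begin{align}
\beta_0&=\tfrac{11}3C_A-\tfrac23n_f\,,\qquad \gamma_0=-6C_F-\beta_0\,,\nonumber\\
\Gamma_1&=\left(\tfrac{268}9-\tfrac43\pi^2\right)C_A-\tfrac{40}9n_f\,,\qquad
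d_2=\left(\tfrac{404}{27}-14\zeta(3)\right)C_A-\tfrac{56}{27}n_f\,,\nonumber\\
\gamma_1&=C_F^2\left(-3+4\pi^2-48\zeta(3)\right)+C_FC_A\left(-\tfrac{961}{27}-\tfrac{11}3\pi^2+52\zeta(3)\right)\nonumber\\
&\quad+C_A^2\left(-\tfrac{692}{27}+\tfrac{11}{18}\pi^2+2\zeta(3)\right)
+C_Fn_f\left(\tfrac{184}{27}+\tfrac23\pi^2\right)+C_An_f\left(\tfrac{128}{27}-\tfrac19\pi^2\right).
\end{align}
We integrate from $\mu^2=\zeta_i=\mu_b^2$, first in $\mu$ and then in $\zeta_i$. The product of the three functions acquires the factor $\exp(a_sE_1+a_s^2E_2)$. With $\Omega=\sum_iC_i\ln(\zeta_i/\mu^2)$ we find
\begin{align}
E_1&=-CL^2-(2\Omega+\gamma_0)L\,,\nonumber\\
E_2&=-\tfrac23\beta_0CL^3-\left(\tfrac14C\Gamma_1+\beta_0\Omega+\tfrac12\beta_0\gamma_0\right)L^2
-\left(Cd_2+\tfrac12\Gamma_1\Omega+\gamma_1\right)L-d_2\Omega\,.
\end{align}

At the starting point one has $\Delta F=(1+a_s\Delta C_1+a_s^2\Delta C_2)\otimes\Delta f$ and $J^\lambda=1+a_sj_1^\lambda+a_s^2j_2^\lambda$, with the coupling and the densities taken at $\mu_b$. The densities evolve in $\ln\mu^2$ with the kernel $a_s\Delta P_0+a_s^2\Delta P_1$ \cite{P1}. Expressed at the scale $\mu$, the starting value of $\Delta F$ is $\Delta f+a_sG+a_s^2G'$, where
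\begin{align}
G&=(\Delta C_1-L\,\Delta P_0)\otimes\Delta f\,,\nonumber\\
G'&=\Bigl[\Delta C_2+L\,(\beta_0\Delta C_1-\Delta C_1\otimes\Delta P_0-\Delta P_1)
+\tfrac12L^2(\Delta P_0\otimes\Delta P_0-\beta_0\Delta P_0)\Bigr]\otimes\Delta f\,.
\end{align}
The one-loop constants are \cite{GSV,TMDFF}
\begin{align}
&\Delta C_{1,ij}(z)=c_{ij}(1-z)-\tfrac16\pi^2C_i\,\delta_{ij}\,\delta(1-z)\,,\nonumber\\
&c_{qq}=2C_F\,,\quad c_{qg}=2\,,\quad c_{gq}=-4C_F\,,\quad c_{gg}=-8C_A\,,\nonumber\\
&j_1^q=C_F\left(4-\tfrac32\pi^2\right),\qquad
j_1^{g,\,{\rm in/out}}=C_A\left(\tfrac{65}{18}-\tfrac32\pi^2\right)-\tfrac5{18}n_f\pm\tfrac13(C_A-n_f)\,.
\end{align}
The matrix $\Delta C_2$ is the two-loop $\overline{\rm MS}$ matching coefficient of the TMD helicity densities, computed in \cite{Zhu}. The constants $j_2^\lambda$ are the moments $\sum_i\int_0^1dz\,z\,{\cal C}_{i3}(z)$ of the two-loop matching coefficients of the TMD fragmentation functions, including the linearly polarized gluon \cite{TMDFF}. Both are taken with the factor $\sqrt{{\cal S}_i}$ included and at $\mu^2=\zeta_i=\mu_b^2$.

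The product $\Delta F_1\Delta F_2J_3^\lambda$ now equals $N_0+a_sN_1+a_s^2N_2$, with
\begin{align}
N_0&=\Delta f_1\Delta f_2\,,\nonumber\\
N_1&=(E_1+j_1^\lambda)N_0+G_1\Delta f_2+\Delta f_1G_2\,,\nonumber\\
N_2&=\left(E_2+\tfrac12E_1^2+(E_1+\beta_0L)j_1^\lambda+j_2^\lambda\right)N_0
+(E_1+j_1^\lambda)(G_1\Delta f_2+\Delta f_1G_2)\nonumber\\
&\quad+G_1G_2+G_1'\Delta f_2+\Delta f_1G_2'\,.
\label{N}
\end{align}
The subscripts on $\Delta f$, $G$ and $G'$ give the flavour and the argument $x_{1,2}$.

The integral over $b$ can be done exactly. For the kernel (\ref{K}) one has $\tilde K(b)=4\Lambda\,\tau(\tau-1)e^{-\tau}/\sqrt\pi$ with $\tau=\Lambda^2b^2/4$. Writing $\langle\,\cdot\,\rangle$ for the integral with $\tilde K$, we get
\begin{equation}
\langle e^{vL}\rangle=(1+2v)^2\,\frac{\Gamma(\frac12+v)}{\sqrt\pi}\left(\frac{\mu^2e^{2\gamma_E}}{\Lambda^2}\right)^{v}.
\end{equation}
Expanding in $v$ yields $\langle1\rangle=1$ and
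\begin{align}
&\langle L\rangle=\ell\,,\qquad\langle L^2\rangle=\ell^2+h_2\,,\qquad\langle L^3\rangle=\ell^3+3h_2\ell+h_3\,,\nonumber\\
&\langle L^4\rangle=\ell^4+6h_2\ell^2+4h_3\ell+h_4+3h_2^2\,,\qquad
\ell=\ln\frac{\mu^2}{4\delta^2p_T^2}+\gamma_E+4\,,\nonumber\\
&h_2=\tfrac12\pi^2-8\,,\qquad h_3=32-14\zeta(3)\,,\qquad h_4=\pi^4-192\,.
\label{mom}
\end{align}

The hard factor is
\begin{equation}
\Delta H^\lambda=\frac\alpha{3\pi Q^2}\,\frac{|M_{++}^\lambda|^2-|M_{+-}^\lambda|^2}{32\pi s^2}
=\Delta H_0^\lambda+a_s\Delta H_1^\lambda+a_s^2\Delta H_2^\lambda\,.
\end{equation}
The squares are averaged over the initial colours and summed over the final colours and the photon polarizations. The $M^\lambda$ are the four-dimensional helicity amplitudes with their infrared poles minimally subtracted. They were computed to two loops in \cite{Garland}. They are given in this subtraction scheme, for all scattering regions and at $\mu^2=Q^2$, in \cite{GJMST}, together with the closed quark loop terms and the reaction (\ref{ggg}). The latter contributes to $\Delta H_2$ only.

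With $\sigma_0=\alpha^2\alpha_se_q^2/(3N_cQ^2s^2)$, the Born terms are
\begin{align}
\Delta H_{0,qg}&=\sigma_0\,\frac{(s-Q^2)^2-(t-Q^2)^2}{-st}\,,\nonumber\\
\Delta H_{0,q\bar q}^{\rm in}&=-\sigma_0C_F\,\frac{t^2+u^2+4sQ^2}{tu}\,,\qquad
\Delta H_{0,q\bar q}^{\rm out}=-\sigma_0C_F\,\frac{t^2+u^2}{tu}\,.
\end{align}
The $gq$ channel follows from $t\leftrightarrow u$.

Collecting everything, we obtain the polarized cross section through order $\alpha_s^3$:
\begin{align}
\frac{d^3\Delta\sigma^{pp}}{dQ^2dp_T^2dy}
&=\sum_{{\rm channels},\,\lambda}\int d\eta\;x_1x_2\Bigl\{\Delta H_0^\lambda N_0
+a_s\bigl(\Delta H_1^\lambda N_0+\Delta H_0^\lambda\langle N_1\rangle\bigr)\nonumber\\
&\qquad\qquad+a_s^2\bigl(\Delta H_2^\lambda N_0+\Delta H_1^\lambda\langle N_1\rangle+\Delta H_0^\lambda\langle N_2\rangle\bigr)\Bigr\}\nonumber\\
&\quad+\Delta\sigma[1-W]+O(\delta^2\ln^k\delta)\,.
\label{main}
\end{align}
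The $N_l$ are given by Eq. (\ref{N}), their averages by Eq. (\ref{mom}), and $W$ by Eqs. (\ref{W}) and (\ref{K}). The $\eta$ integral covers $x_{1,2}\le1$. The formula becomes exact for $\delta\to0$. This limit rests on Section 2 alone, and Section 3 supplies the rate of convergence.

Two checks can be made analytically. The first is the scale dependence. The subtracted amplitudes obey \cite{GJMST}
\begin{equation}
\frac{d\ln\Delta H}{d\ln\mu^2}=(4a_s+\Gamma_1a_s^2)\sum_{i<j}T_i\cdot T_j\ln\frac{\mu^2}{s_{ij}}+a_s\gamma_0+a_s^2\gamma_1\,,
\end{equation}
with $s_{ij}=2p_i\cdot p_j$. Equation (\ref{zeta}) gives $\zeta_i\zeta_j=s_{ij}^2$, so this is minus the sum of the three equations (\ref{RG}). The coplanar term is thus independent of $\mu$ through order $\alpha_s^3$.

The second check is the cancellation of the logarithms of $\delta$ in NLO. At fixed $b$, soft gluon emission contributes to $\Delta\sigma[1-W]$ the Born term times
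\begin{equation}
-\frac{\alpha_s}\pi\sum_{i<j}T_i\cdot T_j\int_0^{s_{ij}}\frac{dk_\perp^2}{k_\perp^2}\,\ln\frac{s_{ij}}{k_\perp^2}\,\bigl[1-J_0(bk_\perp)\bigr]
=a_s\,(CL^2+2\Omega L)+\ldots\,,
\end{equation}
where $J_0$ is the Bessel function and the dots contain no $\ln b$. The remaining collinear emission gives $a_sL\,(\Delta P_0+\gamma_0^i)$ on each incoming leg and $a_sL\gamma_0^i$ on the outgoing leg. The sum cancels all logarithms in $N_1$.

Equation (\ref{main}) contains every channel, with the full dependence on $Q$, $p_T$, $y$ and colour. Together with the unpolarized result \cite{unpol} it determines the asymmetry $A_{LL}$ in NNLO. Unlike the NLO result of \cite{RSN}, it is not an analytic coefficient function, because the term $\Delta\sigma[1-W]$ remains a phase space integral. We have not evaluated this integral, and we therefore make no statement about the size of the NNLO correction at RHIC energies.

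\end{document}
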